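\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Four-point susceptibilities along isomorphs: From approximate scaling to an exact transformation law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive how the four-point susceptibility $\chi_4(t)$ of a Newtonian liquid changes along an isomorph, assuming that a single-phase reference state has a thermodynamic limit and clustering static correlations. When virial and potential energy are perfectly correlated, the self intermediate scattering function is invariant, but in general $\chi_4(t)$ is not. It obeys an exact law, valid at all times, whose only variable is the excess specific heat. In the canonical and microcanonical ensembles $\chi_4(t)$ is invariant if and only if the slope of the virial-energy correlation is independent of temperature. We also isolate a part of $\chi_4(t)$ that does not depend on the ensemble or on a global thermostat or barostat, a property that holds for ordinary Lennard-Jones mixtures. In a perfectly correlated liquid this part is invariant with no condition on the slope, even at constant pressure.
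\end{abstract}

\maketitle

A viscous liquid relaxes through regions of fast and slow particles, and these regions grow as the glass transition is approached~\cite{ediger,berthier}. In many such liquids the relaxation time $\tau$ depends on density $\rho$ and temperature $T$ only through $\rho^\gamma/T$~\cite{roland}. If the heterogeneities control the slowing down, they should follow the same rule. Their usual measure is
\begin{equation}\label{eq:chi4}
\chi_4(t)=N\left\langle |f_s(k,t)-F_s(k,t)|^2\right\rangle ,
\end{equation}
where $f_s=N^{-1}\sum_j e^{i\ve k\cdot[\ve x_j(t)-\ve x_j(0)]}$ and $F_s=\langle f_s\rangle$.

Coslovich and Roland~\cite{cr} found in simulations of the Kob-Andersen (KA) mixture~\cite{ka} that $\chi_4(t)$ collapses in reduced units at constant $\rho^\gamma/T$, with the exponent that superposes $\tau$. They tied this to strong correlations between the potential energy $U$ and the virial $W$, with a slope $\Gamma=\langle\Delta U\Delta W\rangle/\langle\Delta U^2\rangle$ that hardly depends on the state. Gnan et al.~\cite{gnan} obtained the invariance of $\chi_4$ along curves called isomorphs by assuming that compression transforms $U$ affinely. Experimental estimates at fixed $\tau$ have since been reported to be nearly constant~\cite{fragiadakis,casalini}, to rise~\cite{alba} and to fall~\cite{koperwas} with pressure. From the affine assumption, Bailey, Schr{\o}der and Dyre~\cite{bsd} concluded that $\chi_4$ is invariant in the NVE and NVT ensembles but not in the NPT ensemble. Their simulations nevertheless showed a small increase with density in the first two. Schr{\o}der and Dyre~\cite{sd} then replaced the affine map by an arbitrary increasing one, which lets $\Gamma$ depend on $T$ and the specific heat vary along an isomorph. They argued that the curvature of this map leaves the dynamics unchanged in the thermodynamic limit.

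Here we show that the curvature drops out of $F_s$ but not out of $\chi_4$. It changes the forces by a relative amount $N^{-1/2}$, which is the order that Eq.~\eqref{eq:chi4} measures. Thermostats and barostats act at the same order~\cite{flenner}, so we treat all these effects together, extending the ensemble formula of Lebowitz, Percus and Verlet~\cite{lpv,berthier} to perturbations that act during the motion. This yields an exact transformation law, a necessary and sufficient condition for the collapse of $\chi_4(t)$, and a susceptibility that is invariant in every ensemble. The statements about isomorphs concern the ideal liquids of Ref.~\cite{sd}. We do not bound the additional deviations that arise when the $U$-$W$ correlation is imperfect.

We use reduced units throughout, with $\rho^{-1/3}$, $T$ and the common particle mass as units of length, energy and mass. The $N$ particles, of finitely many species, fill a periodic cube of volume $N$, and $\ve k$ lies along its first axis. By a pair sum we mean $\sum_{j<l}v(r_{jl})$, where $v$ may depend on the species, is smooth for $r>0$, vanishes for $r\ge r_c$, and obeys $|v^{(i)}(r)|\le B_i r^{-n-i}$ with $n>3$. The \textit{reference liquid} has kinetic energy $K$ and a pair sum $U_0$ as potential energy, with $v\ge br^{-n}$ at small $r$. Here and below $b$ and $B$ are positive constants, independent of $N$, that may change from line to line. The KA mixture with a smooth cutoff is an example, with $n=12$. The reference liquid moves by Newton's equations, starting from the canonical law $\mu_0$ at zero total momentum.

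Let $U_1,\dots,U_\nu$ be further pair sums, and let $g$ be the deviation of $(K,U_0,\dots,U_\nu)/N$ from its mean in $\mu_0$. A \textit{protocol} is a dynamics
\begin{equation}\label{eq:protocol}
\begin{split}
\dot x&=(1+h_K)\,p,\\
\dot p&=-\nabla U_0-\sum_{i=0}^{\nu} h_i\nabla U_i-h_\zeta\,p,\\
h&=H(g,a),\qquad \dot a=A(g,a),
\end{split}
\end{equation}
with finitely many auxiliary variables $a$ and an initial law proportional to $e^{-N\psi(g,a)}d\mu_0\,da$. The functions $H$, $A$ and $\psi$ are smooth, and $H$, $A$, $\psi$ and $\nabla\psi$ vanish at the origin. They may depend on $N$ if they converge with their derivatives. We require a single phase, meaning that $\sqrt N(g,a)$ is initially bounded in probability.

The standard methods are of this form. As in Refs.~\cite{berthier,bsd}, NVT denotes Newtonian trajectories with canonical initial data. NVE is obtained by adding to $\psi$ the squared deviation of the energy per particle divided by $2\sigma^2$, and letting $\sigma\to0$ after $N\to\infty$. A Nos\'e-Hoover thermostat~\cite{hoover} of frequency $\omega$ has $h_\zeta=a$, $A=2\omega^2g_K/3$ and $\psi=3a^2/2\omega^2$. For Andersen's barostat~\cite{andersen}, $a$ consists of the deviation of the volume per particle and its velocity, while coordinates and cutoff are scaled with the box. For Lennard-Jones (LJ) mixtures it then suffices to take $\nu=1$ and $U_1=W$.

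Define $y(s)=\sqrt N g(s)$ for $0\le s\le t$, $\alpha=\sqrt N a$, and $z=\sqrt N(f_s-\langle f_s\rangle_0)$. A superscript $0$ marks values on the reference trajectory with the same initial point. Let $G(s-s')$ and $R(s')$ be the mean linear responses of $g(s)$ and of $f_s(k,t)$ in the reference liquid to a pulse of $h$ at time $s'$. We make two assumptions, both about the reference liquid alone.

(i) \textit{Thermodynamic limit.} The means of the intensive observables, the covariances of their scaled fluctuations, and $G$ and $R$ converge as $N\to\infty$. They do so together with their time derivatives, uniformly on bounded intervals. The excess specific heat and the mean square force have positive limits.

(ii) \textit{Static clustering.} Call $\sum_j\varphi_j$ a local sum if $\varphi_j$ is a fixed function, bounded by 1, of the species, positions and momenta of particle $j$ and of the particles within distance $\ell$ of it. When $\ell$ is a power of $\ln N$, joint cumulants of local sums of any fixed order are at most $N^{1+o(1)}$ in $\mu_0$, uniformly in the functions.

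Assumption (ii) says that cumulants are extensive. As in any equilibrium treatment, applying the results to a supercooled liquid means disregarding crystallization. We let $N\to\infty$ at fixed $t$ and take $\chi_4$ to be the variance of the limiting law of $z$. This is the limit of Eq.~\eqref{eq:chi4} whenever the fourth moment of $z$ stays bounded.

Our basic result is the following. \textit{Under (i) and (ii), for every protocol and every $t$, the variables $(y,\alpha,z)$ converge in law to centered Gaussian variables that satisfy}
\begin{equation}\label{eq:feedback}
\begin{split}
y(s)&=y^0(s)+\int_0^s G(s-s')\,\eta(s')\,ds',\\
z&=z^0+\int_0^t R(s)\,\eta(s)\,ds,\\
\eta&=H'\cdot(y,\alpha),\qquad \dot\alpha=A'\cdot(y,\alpha).
\end{split}
\end{equation}
Here $H'$ and $A'$ are the Jacobians at the origin. The law of $(y^0,z^0,\alpha(0))$ is the Gaussian law of the reference liquid, times Lebesgue measure in $\alpha(0)$, reweighted by
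\begin{equation}\label{eq:tilt}
\exp\left[-\tfrac12\,\xi\cdot\psi''(0)\,\xi\right],\qquad \xi=(y^0(0),\alpha(0)).
\end{equation}
Linear equations of this kind are familiar for mean-field forces~\cite{braun}. In a dense liquid one must show that chaos and close collisions do not spoil them. We do this in three steps, adapting the logarithmic energy bounds used for anharmonic lattices~\cite{marchioro,butta}.

The first step bounds the local energies. Let $w\ge0$ be smooth, equal to $r^{-n}$ for $r\le r_c$ and to zero for $r\ge r_c+1$. Put $e_j=1+p_j^2+\sum_l w(r_{jl})$, and let $\cE$ be the maximum of $e_j$ over all $j$ and all $s\le t$ on the reference trajectory. We claim that, at any density and temperature,
\begin{equation}\label{eq:tail}
\mu_0(\cE>\lambda)\le N^Be^{-b\lambda}.
\end{equation}
We use insertion and superstability arguments~\cite{widom,ruelle}. If $4\pi r_0^3/3=1/2$, the points farther than $r_0$ from every particle fill at least half of the box. The insertion energy averaged over these points is at most a constant. By Jensen's inequality, adding a particle therefore multiplies the configurational integral $Z$ by at least $b_1N$, for some $b_1>0$. Hence the interaction energy $\epsilon_j$ of particle $j$ obeys $\langle e^{\epsilon_j}\rangle=NZ_{N-1}/Z_N\le1/b_1$.

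Now tile the box with cubes of side $d$, and suppose that the fullest cube holds $m\ge2$ particles. Their interaction energy with each other and with the rest is at least $bm^2d^{-n}-Bm^2d^{-3}$. This exceeds $m^2$ if $d$ is a small enough constant. Removing these particles shows that the event has probability at most
\[
\frac{N}{d^3}\binom Nm\left(\frac{d^3}{b_1N}\right)^me^{-m^2}\le BNe^{-m^2}.
\]
Since $\sum_lw(r_{jl})\le B(\epsilon_j+m)$ and the momenta are Gaussian, Eq.~\eqref{eq:tail} holds at a single time. To cover the interval, set $S=\sum_je^{b'e_j}$ with $b'$ small and note that $|\dot e_j|$ is bounded by a power of $\max_le_l$. Stationarity gives $\langle\max_sS\rangle\le\langle S\rangle+t\langle|\dot S|\rangle\le N^B$, and Markov's inequality gives Eq.~\eqref{eq:tail}.

The row sums of the Hessian of $U_0$ are at most $\Lambda=B\cE^{1+2/n}$. In the norm $\Lambda^{1/2}\max_j|\delta x_j|+\max_j|\delta p_j|$, solutions of the linearized Newton equations thus grow by at most $\exp(t\Lambda^{1/2})$. Call an initial point good if $\cE\le(\ln N)^{11/10}$. Because $n>3$, good points have $\Lambda\le B(\ln N)^{11/6}$, so the amplification is only $N^{o(1)}$. All single-particle observables and responses used here are bounded by $\exp(B\cE^{5/6})$. By Eq.~\eqref{eq:tail}, bad points contribute to their moments less than any power of $1/N$. We call such errors negligible.

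The second step makes the dynamics local. For good points, two particles that interact before time $t$ start within $\ell_0=r_c+2t(\ln N)^{11/20}$ of each other. Let $M=\lceil(\ln N)^2\rceil$ and $\ell=3M\ell_0$, and take two good points that agree within distance $\ell$ of particle $j$. Let $\delta_i(s)$ be the largest difference in position between the two trajectories, among particles that start within $\ell-i\ell_0$ of $j$. Then $\delta_0\le\ell_0$. Pair forces at separations $\ve r$ and $\ve r'$ differ by at most $B|\ve r-\ve r'|$ times the sum of $r^{-n-2}$ and $r'^{-n-2}$, each term being counted only inside the cutoff. With $\Lambda$ at its largest good value, it follows that
\[
\delta_{i+1}(s)\le B\Lambda\int_0^s(s-s')\,\delta_i(s')\,ds'.
\]
Thus $\delta_M\le\ell_0(B\Lambda t^2)^M/(2M)!$, which is negligible. In the inner region the two linearized equations then have the same coefficients and sources up to negligible errors, and both solutions are at most $N^{o(1)}$. A further $M$ iterations show that the responses near $j$ also differ negligibly.

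We may therefore replace each single-particle observable or response by its conditional mean, given the data within distance $\ell$ and given that the point is good. This turns $y^0$, $z^0$ and the particle-averaged responses into local sums, up to normalization and factors $N^{o(1)}$. By (ii), the cumulants of $(y^0,z^0)$ of order $i\ge3$ are at most $N^{1-i/2+o(1)}$. With (i), these variables have a Gaussian limit. The convergence holds for whole paths, since (i) gives $\langle|y^0(s)-y^0(s')|^2\rangle\le B|s-s'|^2$. Again by (ii), the averaged responses deviate from their means by $N^{-1/2+o(1)}$ in every moment norm. At good points they are Lipschitz in the times with constant $N^{o(1)}$. A union bound over a grid of times then shows that, with probability tending to one, these deviations are uniformly below $N^{-2/5}$.

The third step switches on the protocol. On bounded sets of $\xi$, the weight $e^{-N\psi}$ converges uniformly to Eq.~\eqref{eq:tilt}, and by the single-phase condition such sets carry nearly all the probability. This gives the stated initial law. It also shows that events of vanishing probability under $\mu_0$ have vanishing probability under the protocol. We may thus take a good point at which the responses are close to their means and $y^0$ and $\alpha(0)$ are bounded.

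Follow Eq.~\eqref{eq:protocol} for as long as $|y|+|\alpha|\le N^{1/10}$, so that $|h|\le BN^{-2/5}$. While every particle stays within $N^{-1/4}$ of its reference position and momentum, pair distances change by a factor $1+o(1)$ and the Hessian bound persists. Gronwall's inequality then limits the deviation to $N^{-2/5+o(1)}$, so this proviso is never violated. The difference between the deviation and its linear approximation, for the same function $h(s)$, solves the linearized equations with a source quadratic in $h$ and the deviation. It is therefore at most $N^{-4/5+o(1)}$. Expanding $g$, $f_s$, $H$ and $A$, and replacing the responses by their means, gives Eq.~\eqref{eq:feedback} with errors $N^{-3/10+o(1)}$. This is a linear Volterra system with bounded kernels, so $|y|+|\alpha|$ remains bounded and never reaches $N^{1/10}$. Its solution depends continuously on the data and the kernels, which completes the proof.

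Three quantities are now seen to be independent of the protocol. The first is $F_s$, as is well known for thermostats~\cite{evans}, because $f_s-\langle f_s\rangle_0$ is of order $N^{-1/2}$. The second is the four-point structure factor $S_4(q,t)$ at fixed $q\ne0$, obtained by inserting $e^{i\ve q\cdot\ve x_j(0)}$ in the sum that defines $z$. The proof applies unchanged, and translation invariance makes both the mean response and the covariance with $y^0$ vanish.

The third quantity is new. Let
\begin{equation}\label{eq:perp}
\chi_4^\perp(t)=\mathrm{Var}\left[\,z\mid y(s),\alpha(s),\ 0\le s\le t\,\right]
\end{equation}
be the variance left after linear regression of $z$ on the history of the global variables. By Eq.~\eqref{eq:feedback}, the history $(y,\alpha)$ and the data $(y^0,\alpha(0))$ determine each other, and they fix $z-z^0$. The weight in Eq.~\eqref{eq:tilt} depends only on these data, so it does not alter the conditional law of $z^0$. Consequently, \textit{for every protocol,}
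\begin{equation}\label{eq:universal}
\chi_4^\perp(t)=\mathrm{Var}_0\left[\,z^0\mid y^0(s),\ 0\le s\le t\,\right]\le\chi_4(t).
\end{equation}
No scale invariance has been used. For the KA mixture itself, regression on the histories of $K$, $U$, $W$ and the auxiliary variables gives the same function in NVE, in NVT, and with a thermostat or barostat of any frequency. It can be measured in a single run without computing any response function.

We now turn to density scaling. Let $\cU$ be the unreduced potential energy of the reference liquid at density $\rho_0$, regarded as a function of the reduced coordinates. The ideal liquid of Ref.~\cite{sd} has, at density $\rho$, the potential energy
\begin{equation}\label{eq:ideal}
U=N\,\Phi(\rho,\cU/N),\qquad \Phi(\rho_0,u)=u,
\end{equation}
with $\Phi$ smooth and $\Phi_u=\partial\Phi/\partial u>0$. Its virial $N\rho\,\partial_\rho\Phi$ is a function of $U$, so the correlation is perfect. By a suitable choice of $\Phi$ it can be given the equation of state of the real liquid at all densities~\cite{sd}. The isomorph through $(\rho_0,T_0)$ is the curve $T=T_0\Phi_u(\rho,u_0)$, where $u_0$ is the mean of $\cU/N$ at $(\rho_0,T_0)$. With $U_0=\cU/T_0$, expansion on this curve gives
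\begin{equation}\label{eq:kappa}
\frac UT=\mathrm{const}+U_0+N\left[\frac\kappa2g_U^2+O(g_U^3)\right],
\end{equation}
where $g_U$ is the $U_0$ component of $g$ and $\kappa=T_0\Phi_{uu}/\Phi_u$.

In reduced units, therefore, \textit{moving along an isomorph is a change of protocol}. It adds $\kappa g_U$ to $h_0$ and $\kappa g_U^2/2$ to $\psi$ at leading order. A barostat merely makes $\rho$ in Eq.~\eqref{eq:ideal} a function of $a$, so $\nu=0$ suffices in all cases. It follows that \textit{$F_s$, $S_4(q\neq0,t)$ and $\chi_4^\perp(t)$ are exact isomorph invariants in all the ensembles above, whatever the dependence of $\Gamma$ on $\rho$ and $T$}. This includes NPT, where $\chi_4$ itself varies even in the affine case~\cite{bsd}.

To find how $\chi_4$ transforms, consider the NVT ensemble and write $y$ for the $U_0$ component only. Define in the reference liquid
\[
C(s)=\langle y^0(s)y^0(0)\rangle_0,\qquad D(s)=\langle z^0y^0(s)\rangle_0,
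\]
and let $R(s)$ be the response of $f_s$ to $h_0$. Both $D$ and $R$ are real by inversion symmetry, and the fluctuation-dissipation theorem gives $G=\dot C$. The reference excess specific heat per particle is $c_0=C(0)$. By Eq.~\eqref{eq:tilt}, its value $c$ elsewhere on the isomorph obeys
\begin{equation}\label{eq:c}
1/c=1/c_0+\kappa,
\end{equation}
in agreement with Ref.~\cite{sd}. Let $\tilde R$ be the unique solution of
\begin{equation}\label{eq:volterra}
\tilde R(s)=R(s)+\kappa\int_s^t\tilde R(s')\,\dot C(s'-s)\,ds'.
\end{equation}
Inserting $y^0=y-\kappa\int\dot Cy$ shows that $\int\tilde Ry^0=\int Ry$, and hence $z=z^0+\kappa\int\tilde Ry^0$. The weight $e^{-\kappa y^0(0)^2/2}$ lowers the variance of any jointly Gaussian variable by $\kappa/(1+\kappa c_0)$ times its squared covariance with $y^0(0)$. We obtain the transformation law
\begin{equation}\label{eq:law}
\begin{split}
\chi_4^{\rm NVT}(t)={}&\chi_4^0(t)+2\kappa\int_0^t\tilde R(s)D(s)\,ds\\
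&+\kappa^2\int_0^t\!\!\int_0^t\tilde R(s)\tilde R(s')C(s-s')\,ds\,ds'\\
&-\frac{\kappa}{1+\kappa c_0}\left[D(0)+\kappa\int_0^t\tilde R(s)C(s)\,ds\right]^2,
\end{split}
\end{equation}
where $\chi_4^0$ is the NVT susceptibility at $\rho_0$. The functions $C$, $D$ and $R$ all refer to that one state. The new state enters only through $\kappa=1/c-1/c_0$. The NVE susceptibility follows by conditioning on the energy, so it too depends only on $c$.

It remains to show that this dependence never cancels. Let $F_j$ be the force on particle $j$ along $\ve k$, let $\Omega^2=\langle F_j^2\rangle$, and put
\[
\theta=\frac1N\mathrm{Cov}\Big(\sum_j\partial_j^2U_0,\,U_0\Big),\qquad \varepsilon=\frac{k^2t^4}{24},
\]
where $\partial_j$ is the derivative along $\ve k$. The displacement along $\ve k$ is $\Delta_j=p_jt+F_jt^2/2+\dot F_jt^3/6+\cdots$. Its square, averaged over momenta, is $t^2+t^4(F_j^2/4-\partial_j^2U_0/3)+\cdots$. Integration by parts gives $\mathrm{Cov}(\sum_jF_j^2,U_0)/N=\theta+\Omega^2$, so that $D(0)\simeq\varepsilon(\theta-3\Omega^2)$. Further,
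\[
U_0(s)-U_0(0)=-s\,p\cdot F-\tfrac12s^2\,(F\cdot F-p\cdot\nabla\nabla U_0\,p)+\cdots,
\]
with the products taken over all components. Its covariance with $-\frac12k^2\sum_j(p_j^2t^2+p_jF_jt^3)$, divided by $N$, is $\frac12k^2\Omega^2t^2s(t-s)$. A pulse of $h_0$ at time $s$ changes $\Delta_j$ by $(t-s)F_j(s)$ at leading order, and $\langle\Delta_jF_j(s)\rangle\simeq\Omega^2t(t-2s)/2$. With $s=t(\frac12+\beta)$, these results read
\begin{equation}\label{eq:DR}
\begin{split}
D(s)&\simeq\varepsilon\,(\theta-12\Omega^2\beta^2),\\
R(s)\,ds&\simeq12\,\varepsilon\,\Omega^2(\beta-2\beta^2)\,d\beta .
\end{split}
\end{equation}
Thus $\int R\simeq-2\varepsilon\Omega^2$ and $\int RD\simeq\varepsilon^2(\frac{18}5\Omega^4-2\theta\Omega^2)$. At this order $\tilde R=R$ and $C=c_0$, and Eq.~\eqref{eq:law} becomes
\begin{equation}\label{eq:short}
\begin{split}
\chi_4^{\rm NVT}-\chi_4^0=\varepsilon^2\bigg[&\frac{c-c_0}{c_0^2}\,(\theta-\Omega^2)^2\\
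&+\frac45\,\Omega^4\left(\frac1{c_0}-\frac1c\right)\bigg]+o(t^8).
\end{split}
\end{equation}
The bracket is a strictly increasing function of $c$.

In the NVE ensemble the effect appears at lower order. There $z\simeq-\frac12k^2t^2N^{-1/2}\sum_j(p_j^2-1)$. Before conditioning, the normalized sum has variance 2 and covariance 1 with the scaled energy, whose variance is $c+3/2$. Conditioning gives
\begin{equation}\label{eq:nve}
\chi_4^{\rm NVE}=\frac{k^4t^4}4\left(2-\frac1{c+3/2}\right)+o(t^4),
\end{equation}
which also increases strictly with $c$. In either ensemble, two isomorphic states thus have the same function $\chi_4(t)$ if and only if they have the same $c$.

We can now make the connection with the $U$-$W$ slope. Isomorphs are curves of constant excess entropy $s_{\rm ex}$~\cite{sd}, and for any liquid $\Gamma=(\partial\ln T/\partial\ln\rho)_{s_{\rm ex}}$~\cite{gnan} and $1/c=(\partial\ln T/\partial s_{\rm ex})_\rho$. Equating mixed derivatives gives the known identity~\cite{bailey}
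\begin{equation}\label{eq:maxwell}
\left(\frac{\partial\ln c}{\partial\ln\rho}\right)_{s_{\rm ex}}=-\left(\frac{\partial\Gamma}{\partial\ln T}\right)_\rho .
\end{equation}
Therefore, \textit{in a perfectly correlated liquid, $\chi_4^{\rm NVT}(t)$ is invariant along the isomorphs of a region if and only if $\Gamma$ is independent of temperature there, and the same holds for $\chi_4^{\rm NVE}(t)$}. This sharpens the criterion of Ref.~\cite{cr}. A density dependence of $\Gamma$ only replaces $\rho^\gamma$ by another function of density. A temperature dependence preserves the collapse of $F_s$ on isomorphs but destroys that of $\chi_4$.

Two consequences do not need Eq.~\eqref{eq:ideal}. First, Eq.~\eqref{eq:nve} holds for any liquid satisfying (i) and (ii), so its $\chi_4^{\rm NVE}(t)$ can collapse exactly only on contours of the specific heat. Second, the violation persists at the structural relaxation time. The ensemble formula~\cite{lpv,berthier} states that
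\[
\Delta\chi\equiv\chi_4^{\rm NVT}-\chi_4^{\rm NVE}=\frac{(\partial F_s/\partial\ln T)^2}{c+3/2},
\]
with the derivative taken at fixed density and unreduced time. Suppose only that the reduced $F_s$ depends on the state through $s_{\rm ex}$. The derivative is then $c\,\partial F_s/\partial s_{\rm ex}+\frac12t\,\partial_tF_s$, and only $c$ changes along an isomorph. Define the reduced relaxation time by $F_s(k,\tau)=1/e$, and let $m_V=-(\partial\ln\tau/\partial\ln T)_\rho$. At $t=\tau$ the first term equals $m_V\,t\,\partial_tF_s$, so Eq.~\eqref{eq:maxwell} gives
\begin{equation}\label{eq:alpha}
\frac{d\ln\Delta\chi(\tau)}{d\ln\rho}=-\left(\frac{\partial\Gamma}{\partial\ln T}\right)_{\!\rho}\left[\frac{4m_V}{2m_V+1}-\frac c{c+3/2}\right].
\end{equation}
The bracket is positive for $m_V\ge1/2$, and it lies between 1 and 2 for large $m_V$. When $\Gamma$ depends on $T$, the NVT and NVE susceptibilities of a viscous liquid thus cannot both scale at $t=\tau$.

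Published data indicate the size of the effect. For the one-component LJ liquid compressed from $\rho=1$ to 2, Ref.~\cite{sd} gives $T/T_0=22.11$ at $T_0=2$ and $21.00$ at $T_0=4$. Since $c_0/c=d\ln T/d\ln T_0$, the specific heat rises by about 8\% on doubling the density. If the KA mixture is similar, the correction over the range $1.15\le\rho\le1.35$ of Ref.~\cite{cr} is at most a few percent, consistent with the collapse seen there. Its sign is that of the increase found in Ref.~\cite{bsd}. We do not claim to account for those data, in which $\Delta\chi$ was nearly constant and the lines of constant $\tau$ and $s_{\rm ex}$ did not quite coincide.

In summary, perfect correlation between virial and energy guarantees the scaling of two-point dynamics, but not of the usual four-point susceptibility. The latter changes with the specific heat according to Eq.~\eqref{eq:law}, and it scales exactly when $\Gamma$ depends on density alone. The residual susceptibility $\chi_4^\perp$ is free of this restriction and of the choice of ensemble. A failure of $\chi_4^\perp$ to collapse would therefore signal a real departure from Eq.~\eqref{eq:ideal}, which a failure of $\chi_4$ does not. How large a fraction of $\chi_4$ it represents near the glass transition remains to be determined.

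\end{document}
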